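\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of the Dimension Problem\\ for Planar and Sparse Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Felsner, Musta\c{t}\u{a} and Pergel proved that it is NP-complete to decide whether an order of height $2$ has dimension at most $3$, even for maximum degree $5$ and large girth. They asked about planar inputs. We show that the problem is NP-complete for planar orders of maximum degree $4$. In particular, computing the dimension of a planar order is NP-hard. The degree bound is optimal: a planar bipartite graph of maximum degree $3$ has dimension at most $3$ unless one of its components is the cube.

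For inputs of arbitrarily large girth we prove hardness for maximum degree $4$, and also for orders in which every maximal element covers at most $3$ elements. The latter bound is optimal too, and completes the answer to a question of Trotter.

\medskip\noindent\textbf{Mathematics Subject Classifications:} 06A07, 68Q25, 05C62.

\noindent\textbf{Keywords:} order dimension, planar order, NP-complete, triangle containment.

\section{Introduction}

The \emph{dimension} of a finite partial order, introduced by Dushnik and Miller~\cite{DM}, is the least $t$ such that the order embeds into $\RR^t$ with the product order. Dimension $2$ can be recognized efficiently. Yannakakis~\cite{Y} proved that testing for dimension at most $t$ is NP-complete for $t\ge3$, and that for $t\ge4$ this holds already at height $2$. The missing case, dimension $3$ at height $2$ (3DH2), was settled by Felsner, Musta\c{t}\u{a} and Pergel~\cite{FMP}. An order of height $2$ can be viewed as a bipartite graph, and their graphs have maximum degree $5$ and arbitrarily large girth.

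Their reduction produces non-planar graphs, and they ask whether 3DH2 is hard for planar ones. A planar bipartite graph has a planar diagram~\cite{DLR} and dimension at most $4$~\cite{FLT}. Even without a bound on the height, no hardness result was known for planar orders. Blake, Hodor, Micek, Seweryn and Trotter~\cite{BHMST} recently gave a constant factor approximation for orders given with a planar diagram, and they record NP-hardness as open.

A second line starts with Schnyder's theorem~\cite{S} that a graph is planar exactly if its incidence order has dimension at most $3$. This makes 3DH2 tractable when every maximal element covers at most two elements. Trotter~\cite{T} asked what happens when two is replaced by $k$. The result of~\cite{FMP} gives hardness for $k\ge5$.

We prove that 3DH2 is NP-complete for each of the following classes, where $g$ is any constant (Theorem~\ref{thm:main}):
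\begin{itemize}
\item[a)] planar graphs of maximum degree $4$;
\item[b)] graphs of maximum degree $4$ and girth at least $g$;
\item[c)] graphs of girth at least $g$ in which maximal elements have degree at most $3$ and minimal elements have degree at most $9$.
\end{itemize}
Class a) settles the planar question, and c) settles Trotter's question for every $k$. We also show that a) is sharp. The cube is the only connected planar bipartite graph of maximum degree $3$ that has dimension $4$ (Theorem~\ref{thm:cubic}), and planar bipartite graphs without $4$-cycles have dimension at most $3$ (Proposition~\ref{prop:girth}). We do not determine the complexity for non-planar graphs of maximum degree $3$.

From~\cite{FMP} we take the triangle model, the disjoint paths lemma, the study of paths that alternate around an edge, and the encoding of truth values by the order of two parallel paths. The use of a $3$-connected planar skeleton goes back to Kratochv\'il~\cite{K}. The main new ingredient is a small planar graph, the \emph{diode}. With its help a planar graph can force a drawing that disagrees with its planar embedding.

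\subsection{Outline of the paper}

Section~\ref{sec:tools} provides lemmas on crossings, on networks of gadgets, and on diodes. Section~\ref{sec:red} gives one reduction from planar satisfiability and the gadgets for the three classes. Section~\ref{sec:planar} contains the positive results on planar graphs. Open questions are collected in Section~\ref{sec:open}.

\section{Dimension Three and Triangles}\label{sec:tools}

All our orders are bipartite graphs with a class $A$ of minimal and a class $B$ of maximal elements. An \emph{embedding} maps the vertices to $\RR^3$ so that the product order induces the given order. We identify a vertex $u$ with its point and write $u[i]$ for its coordinates. We say that $u$ \emph{exceeds} $v$ in coordinate $i$ if $u[i]>v[i]$. Every statement has a dual, obtained by exchanging $A$ and $B$ and negating all points.

Let $H$ be the plane of points with coordinate sum $0$, and let $\pi$ be the projection to $H$ along $(1,1,1)$. Joining adjacent vertices by segments and applying $\pi$ gives a drawing of the graph. All crossings refer to this drawing. An embedding is \emph{generic} if no two vertices agree in a coordinate and the drawing is in general position. Any embedding can be made generic by breaking ties along a linear extension and perturbing.

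A point $p$ with nonnegative coordinate sum defines the triangle $\Delta(p)=\{z\in H:z\le p\}$, which is a single point if $p\in H$. Its \emph{side $i$} lies on the line $z[i]=p[i]$, and its \emph{corner $i$} is opposite to that side. We have $\Delta(p)\subseteq\Delta(q)$ if and only if $p\le q$. So an embedding with nonnegative coordinate sums is the same as a \emph{representation} by containment of homothetic triangles.

\subsection{Lemmas for generic embeddings}

In this subsection a generic embedding is fixed.

\begin{lemma}[disjoint paths lemma~\cite{FMP}]\label{lem:disjoint}
If two disjoint edges cross, then some edge joins them.
\end{lemma}
\begin{proof}
Let the edges be $a<b$ and $a'<b'$. The crossing lifts to points $p$ on $ab$ and $p'$ on $a'b'$ that differ by a multiple of $(1,1,1)$. If $p\le p'$, then $a\le b'$. Otherwise $a'\le b$.
\end{proof}

The next lemma is a parity version of the analysis of rotors in~\cite{FMP}.

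\begin{lemma}[rotor lemma]\label{lem:rotor}
Let $a<b$ be an edge, and let $P=y\,a\,y'$ and $Q=x\,b\,x'$ be disjoint paths joined by no other edge. Choose any coordinates $i,i',j,j'$ with
\[y[i]>b[i],\qquad y'[i']>b[i'],\qquad x[j]<a[j],\qquad x'[j']<a[j'].\]
Then $P$ and $Q$ cross an odd number of times if and only if $i\ne i'$, $j\ne j'$ and $\{i,i'\}\ne\{j,j'\}$.
\end{lemma}
\begin{proof}
Such coordinates exist because $A$ and $B$ are antichains. View $P$ and $Q$ as curves in $\RR^3$, and put $F(p,q)=p-q$ on the square $P\times Q$. The crossings are the zeros of $\pi F$. Their number has the parity of the winding number of $\pi F$ along the boundary of the square.

Label the sides $p=y$, $q=x$, $p=y'$, $q=x'$ with $i,j,i',j'$. On a side with label $k$ we have $F[k]>0$, because $q\le b$ and $p\ge a$. Moreover $F$ has a negative coordinate there, because neither of $x,x'$ is below $y$ or $y'$. Hence on this side $\pi F$ avoids the closed sector
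\[K_k=\{z\in H: z[k]\text{ is a smallest coordinate of }z\}.\]
The complement of $K_k$ is star-shaped about $\pi(e_k)$. Where two sides with labels $k\ne l$ meet, $\pi F$ lies in the open convex cone spanned by $\pi(e_k)$ and $\pi(e_l)$. So in $H\setminus\{0\}$ the boundary loop is homotopic to the polygon through $\pi(e_i),\pi(e_j),\pi(e_{i'}),\pi(e_{j'})$. This polygon has winding number $\pm1$ if all three labels occur and the repeated label sits on consecutive sides. Otherwise its winding number is $0$. This is the stated condition.
\end{proof}

Write $u\prec v$ if $v$ exceeds $u$ in exactly two coordinates. Of two incomparable vertices, exactly one is in this relation to the other. Let $a<b$ be an edge. We call $a$ the \emph{sink} of $b$ if $a\prec x$ for all other neighbors $x$ of $b$. Dually, $b$ is the \emph{sink} of $a$ if $y\prec b$ for all other neighbors $y$ of $a$.

\begin{lemma}[sink lemma]\label{lem:sink}
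Let $a\in A$ lie on no $4$-cycle. If $a$ is not the sink of its neighbor $y$, then in some coordinate $y$ exceeds all other neighbors of $a$. In particular, if $a$ has degree $4$, then it is the sink of one of its neighbors.
\end{lemma}
\begin{proof}
Some neighbor $w$ of $y$ has $w\prec a$. Let $i$ be the coordinate in which $w$ exceeds $a$. Another neighbor $b$ of $a$ is not above $w$, but it exceeds $w$ in the two other coordinates. Hence $y[i]>w[i]>b[i]$. At most three neighbors can be highest in some coordinate.
\end{proof}

\subsection{Lemmas for networks}

A \emph{gadget} is a connected bipartite graph with a cyclic list of \emph{terminals}. Terminals belong to $B$, and a vertex may be listed more than once. A gadget with a single vertex is a \emph{post}. A \emph{wire} is a path of even length at least $10$ between two terminals.

A \emph{skeleton} is a simple $3$-connected plane graph $S$ in which some edges have been doubled. The two copies of such an edge bound a face and form a \emph{ribbon}. A \emph{network} on $S$ arises by replacing every node by a gadget whose list matches the edges around the node, and every edge by a wire. To \emph{flip} a ribbon is to exchange its two wires in the cyclic orders at both ends. This changes the plane embedding of $S$ but not the network. A \emph{state} is a set of flipped ribbons, and it gives every gadget a cyclic order of its wires.

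\begin{lemma}\label{lem:state}
Every generic embedding of a network determines a state with the following property. Let $P$ and $Q$ be disjoint paths through the same gadget, each running from the middle of one wire to the middle of another, with four different wires in total. Then $P$ and $Q$ cross an odd number of times if and only if their wires alternate in the cyclic order of the gadget.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:disjoint}, different gadgets do not meet in the drawing. A wire crosses itself only within three consecutive edges. Its other crossings lie on its first two or last two edges, and involve the gadget at that end or the first two edges of another wire there.

Erase the loops of the wires one at a time. This preserves the parity in question. Indeed, let $v$ be the node of the gadget, and suppose that a loop on a wire of $P$ meets $Q$. Then the loop lies at the end near $v$. As $S-v$ is connected, $Q$ can be closed up through the rest of the network without meeting the loop again. So $Q$ crosses the loop an even number of times. The same holds with $P$ and $Q$ exchanged.

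Now the wires are simple arcs. For each node $v$, take a thin neighborhood of its gadget together with initial pieces of its wires that contain all crossings at this end. These neighborhoods are disjoint. Since $S-v$ is connected, on the sphere all the others lie in a single complementary region of the neighborhood of $v$. Filling the remaining regions turns this neighborhood into a disk. The disks and the remaining arcs form a plane embedding of $S$. Two curves in a disk with distinct ends on its boundary cross an odd number of times exactly if their ends alternate.

By Whitney's theorem, the embedding of the underlying simple graph is the given one, up to reflection. The two copies of a doubled edge $uv$ bound a face, since $S-\{u,v\}$ is connected. So the embedding of $S$ arises from the given one by flipping ribbons.
\end{proof}

For the converse we use triangles. An \emph{exit} of a terminal in a representation is a smooth arc that starts at an inner point of a side of its triangle and has no other contact with any triangle. A \emph{layout} of a gadget, for a given cyclic order of its list, is a representation together with disjoint exits that reach an enclosing circle in this order. If the union of the triangles is simply connected, exits can be drawn in the order in which their starting points appear on its boundary. Exchanging two coordinates reverses the order.

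\begin{lemma}\label{lem:wire}
\textup{(i)} In a representation, let $\gamma$ be a smooth simple arc that is an exit at both of its ends. Then a wire of any sufficiently large even length can be added in an arbitrarily small neighborhood of $\gamma$.

\textup{(ii)} For every finite family of gadgets there is a polynomial $p$ with the following property. Suppose that a network on $S$ uses these gadgets and wires of length at least $p(|S|)$, and that in some state every gadget has a layout. Then the network has dimension at most $3$.
\end{lemma}
\begin{proof}
(i) Take equally spaced points $p_0,\dots,p_n$ on $\gamma$, including its ends, as new vertices of $A$. Take the coordinatewise maximum of $p_{k-1}$ and $p_k$ as a new vertex of $B$, for each $k$. For large $n$ the new triangles are tiny. Along a short piece of $\gamma$, one coordinate strictly increases and another strictly decreases. So the triangle belonging to $p_{k-1},p_k$ contains no third point $p_l$. It contains no old triangle, and it lies in none because it contains an inner point of $\gamma$.

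(ii) Draw $S$, embedded according to the state, on a grid of polynomial size, with boxes for nodes and grid paths with rounded bends for edges. Put a scaled layout into each box and continue its exits to the incident paths. Only finitely many local pictures are needed. Hence one constant spacing is fine enough for (i) everywhere, and all arcs have polynomial length.
\end{proof}

\subsection{Diodes}

A \emph{diode} is a connected bipartite graph of maximum degree at most $4$ with four distinct special vertices. The \emph{root} $r\in A$ has a single neighbor, the \emph{head} $h$. The vertices $s\in A$ and $t\in B$ have degree at most $3$. We require:
\begin{itemize}
\item[(D1)] There is no generic embedding in which $r$ is the sink of $h$.
\item[(D2)] There is a generic embedding in which $r$ is lowest and $t$ is highest in coordinate $1$, and $s$ is lowest in coordinate $2$.
\end{itemize}
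To \emph{attach} a diode at $c\in A$, identify the root of a new copy with $c$. Its \emph{outlet} is $t$. At $c\in B$ we attach the dual of the diode, and its outlet is $s$. Thus outlets belong to $B$, and $c$ is never the sink of the head.

In a representation, a \emph{stub} at $c$ is a leaf $v$ adjacent to $c$ such that $\Delta(v)$ is not a point and, for some $M>0$ and some $i$,
\[v=c+Me_i\quad\text{if }c\in A,\qquad v=c-Me_i\quad\text{if }c\in B.\]
In the second case $\Delta(v)$ sits in corner $i$ of $\Delta(c)$.

\begin{lemma}\label{lem:stub}
A stub $v$ can be replaced by a diode attached at $c$, with all new triangles arbitrarily close to $\Delta(v)$. An arc that leaves $\Delta(v)$ transversally into free space becomes an exit of the outlet, provided it leaves through side $i$ if $c\in A$, and through a side $j\ne i$ if $c\in B$.
\end{lemma}
\begin{proof}
Permute the coordinates in (D2) so that $1$ becomes $i$ and, if $c\in B$, $2$ becomes $j$. Place each vertex $u\ne r$ of the diode at $v+\eps(u-r)$ if $c\in A$, and at $v-\eps(u-r)$ if $c\in B$. Since $u[i]>r[i]$, the new point is comparable to $c$ exactly if $u\ge r$, that is, if $u=h$. For small $\eps$ it is incomparable to all other old vertices, because $v$ is. The outlet exceeds $v$ and all other new vertices in coordinate $i$, respectively $j$. So its side is the last one that the arc meets.
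\end{proof}

\begin{proposition}\label{prop:planardiode}
There is a planar diode with $r$, $s$ and $t$ on a common face.
\end{proposition}
\begin{proof}
Let $A=\{r,s,a_1,a_2,a_3,w_1,w_2\}$. The vertices of $B$ and their neighborhoods are as follows, with $t=t_2$:
\[
\begin{array}{llll}
h:\ r,a_1,a_2,a_3\quad & b_1:\ a_2,a_3,w_2\quad & b_2:\ a_1,a_3,w_1\quad & b_3:\ a_1,a_2,w_1,w_2\\
d:\ w_1,w_2 & t_1:\ a_1,s & t_2:\ a_2,s.
\end{array}
\]
The maximum degree is $4$, and exchanging the indices $1$ and $2$ is an automorphism. Without $r,s,t_1,t_2$, this is the vertex-face incidence graph of a pyramid with apex $a_3$ and base $a_1a_2w_2w_1$, minus the edge $a_3d$. The cycle $a_1ha_2b_3$ bounds a face. Draw the path $a_1t_1st_2a_2$ and the edge $hr$ inside it. Then $r,s,t$ lie on a common face.

For (D2), use the positions in these three linear extensions as coordinates:
\begin{align*}
L_1&:\ r,\ s,\ a_1,\ t_1,\ w_1,\ a_3,\ b_2,\ a_2,\ h,\ w_2,\ b_1,\ b_3,\ d,\ t_2\\
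L_2&:\ s,\ a_2,\ t_2,\ w_2,\ a_3,\ b_1,\ a_1,\ t_1,\ r,\ h,\ w_1,\ b_2,\ b_3,\ d\\
L_3&:\ w_1,\ w_2,\ d,\ a_1,\ a_2,\ b_3,\ a_3,\ b_1,\ b_2,\ r,\ h,\ s,\ t_1,\ t_2.
\end{align*}
One checks that each vertex of $B$ precedes each of its non-neighbors in $A$ in some $L_i$. Any false comparability that remains would require nested neighborhoods. This leaves only $d\le b_3$ and $a_i\le r$, and $L_1$ excludes both.

For (D1) we color incomparable pairs, as in~\cite{Y,FN}. In a generic embedding, a non-adjacent pair $(u,v)\in A\times B$ \emph{has color} $i$ if $u[i]>v[i]$. Every such pair has a color. Two pairs $(u,v)$ and $(u',v')$ \emph{conflict} if $u<v'$ and $u'<v$. Conflicting pairs have no common color.

The three pairs $(a_i,b_i)$ conflict with each other, so we may assume that $(a_i,b_i)$ has color $i$. The pair $(w_1,h)$ conflicts with $(a_2,b_2)$ and $(a_3,b_3)$, so it has color $1$. Likewise $(w_2,h)$ has color $2$. Hence $b_3$ and $d$ exceed $h$ in coordinates $1$ and $2$. Consequently $(a_1,d)$, $(a_2,d)$ and $(r,b_3)$ have color $3$.

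If $(s,b_3)$ had color $1$, then
\[
t_2[1]>s[1]>b_3[1]>w_1[1],\quad t_2[2]>a_2[2]>b_2[2]>w_1[2],\quad t_2[3]>a_2[3]>d[3]>w_1[3].
\]
This is impossible, since $w_1$ is not adjacent to $t_2$. Color $2$ is excluded by symmetry, so $(s,b_3)$ has color $3$. The pairs $(a_1,t_2)$ and $(a_2,t_1)$ conflict with each other, with $(s,b_3)$, and with $(s,h)$. So they use the colors $1$ and $2$, and $(s,h)$ has color $3$.

Now $t_1[3]>s[3]>h[3]>r[3]$. Therefore $r$ exceeds $t_1$, and hence $a_1$, in coordinate $1$ or $2$. Also $r[3]>b_3[3]>a_1[3]$. Thus $a_1\prec r$.
\end{proof}

We will repeatedly use the following arrangement. Put a vertex at the origin. The three \emph{wedges} $W_i=\Delta(3e_i)$ have the origin as a corner and are otherwise disjoint. A \emph{wedge picture} is a representation that contains the triangle $\Delta(1,1,1)$ and its corner $(1,1,-2)$, and whose other triangles lie within distance $O(\delta)$ of $\Delta(1,1,1)$ and at distance at least $1/2$ from that corner. By translating and permuting coordinates we can move it onto any $W_i$, with the corner at the origin. For small $\delta$, pictures on different wedges meet only at the origin.

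\begin{proposition}\label{prop:girthdiode}
For every $g$ there is a diode of girth at least $g$.
\end{proposition}
\begin{proof}
Take a tree with the path $r\,h\,a$ and, for $i=1,2,3$, a path $a\,b_i\,a_i$ and three leaves $y_{i1},y_{i2},y_{i3}$ at $a_i$. Its terminal list is the concatenation of the lists $(y_{i1},b_i,y_{i2},b_i,y_{i3})$. The diode is the network on a wheel with $15$ spokes that has this tree at the hub, posts on the rim, and wires of length at least $g$. Its maximum degree is $4$.

For (D1), fix $i$. Any two of the $y_{ik}$ are separated in the cyclic order by two of the following three wires: the two wires at $b_i$, and a wire at another $b_l$, which is reached from $b_i$ through $a$. By Lemmas~\ref{lem:state} and~\ref{lem:rotor}, no two of the $y_{ik}$ exceed $b_i$ in the same coordinate. So in every coordinate one of them exceeds $b_i$. If $a\prec a_i$, take the coordinate in which $a$ exceeds $a_i$. The $y_{ik}$ that exceeds $b_i$ in this coordinate lies above $a$, a contradiction. Hence $a$ is not the sink of any $b_i$. By Lemma~\ref{lem:sink} it is the sink of $h$, so $a\prec r$.

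For (D2), use on each wedge the picture
\[a_i=(0,0,0),\qquad b_i=(1,1,1),\qquad a=(1,1,-2),\qquad\text{leaves }(1+\delta)e_1,\ (1+\delta)e_2,\ (1+\delta)e_3.\]
Starting from $a$, its boundary visits a leaf, $b_i$, a leaf, $b_i$, and a leaf, as required. Now $a$ is the origin. Add $h=(0,\eta,\eta)$ and $r=(-2\eta,\eta,\eta)$, where $\delta\ll\eta\ll1$.

The sector $\Sigma=\{z\in H:z[2],z[3]\ge\eta\}$ meets the union of the triangles only in $r$. The complement of $\Sigma$ and this union is an unbounded open disk. In it, draw the rim as a small closed curve with $15$ posts, and join the terminals to the posts by disjoint arcs. Let the rim wire that borders the unbounded region make a long detour in direction $(2,-1,-1)$. Realize all wires by Lemma~\ref{lem:wire}(i).

No triangle other than those of $r$ and $h$ meets $\Sigma$. So $h$ is the only vertex besides $r$ whose coordinates $2$ and $3$ are both at least $\eta$. We can therefore decrease $r[1]$ until it is the lowest. Make the embedding generic. Let $t$ be highest in coordinate $1$ and $s$ lowest in coordinate $2$. Both lie on the detour and have degree $2$.
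\end{proof}

\section{The Reduction}\label{sec:red}

\subsection{Decision problems}

The problem 3DH2 asks whether a bipartite graph has dimension at most $3$. We reduce from the following problem, which is NP-complete by Dahlhaus, Johnson, Papadimitriou, Seymour and Yannakakis~\cite{DJPSY}.

\medskip\noindent\textsc{Planar 3-Bounded 3-SAT}\\
\textbf{Instance:} A CNF formula $\Phi$ with a planar incidence graph. Each clause has two or three variables. Each variable has one literal that occurs twice and one that occurs once.\\
\textbf{Question:} Is $\Phi$ satisfiable?

\medskip
We may assume that the incidence graph $\Gamma$ is connected, and we fix a plane embedding. Partition the edges at each vertex into \emph{groups}. At a clause, every edge is a group. At a variable, the edges of each literal form a group. So every vertex has two or three groups, and each group consists of one edge or of two consecutive edges.

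As in constraint logic~\cite{HD}, we pass to orientations. Call an orientation of $\Gamma$ \emph{good} if every vertex has a group all of whose edges point to it. Then $\Phi$ is satisfiable if and only if $\Gamma$ has a good orientation. Given a satisfying assignment, direct the edges of true literals to the clauses and the other edges to the variables. Given a good orientation, make the literal of an incoming group false at each variable.

\subsection{The plan of the reduction}

Call the vertices of $\Gamma$ \emph{junctions}. Subdivide every edge by a \emph{switch} and turn both halves into ribbons. Into the angles of this graph we insert a bounded number of single edges, called \emph{spokes}, each leading to a new post. Their number and position are dictated by the gadgets below. There will always be a spoke in both angles of every switch, and at least one spoke at every junction. Finally, within each face, join the posts into a ring.

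This is a skeleton. Indeed, regard ribbons as single edges. Every face is bounded by a ring, or by a ring edge, two spokes, and a path of length at most two in the subdivided graph. Such a path is a single node, a single edge, or joins two switches through a junction. Since $\Gamma$ is simple with minimum degree at least $2$, every face is bounded by a cycle, and two faces meet in at most one vertex or one edge. A plane graph with these properties is $3$-connected.

Let $G_\Phi$ be a network on this skeleton. We need gadgets with the following properties, where states of embeddings are those of Lemma~\ref{lem:state}.
\begin{itemize}
\item[(J)] In the state of any generic embedding of $G_\Phi$, each junction has a group without flipped ribbons. The junction gadget has a layout in every state with such a group.
\item[(S)] In the state of any generic embedding of $G_\Phi$, each switch has a flipped ribbon. The switch gadget has a layout whenever exactly one of its ribbons is flipped.
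\end{itemize}
For the next two subsections, fix a diode.

\subsection{The junction gadget}

For a junction with $k\in\{2,3\}$ groups, take a vertex $c\in A$ and attach $4-k$ diodes at $c$. For each group $j$ add a path $c\,b_j\,a_j$ and three further neighbors $y_j,y'_j,z_j$ of $a_j$. Attach three diodes at $z_j$. The outlets of these diodes are not used.

Group $j$ contributes $(b_j,y_j,y'_j,b_j)$ to the terminal list. The first two entries serve the ribbon of its first edge. The last two serve the ribbon of its second edge, or two spokes if the group has only one edge.

\begin{proposition}\label{prop:junction}
The junction gadget satisfies \textup{(J)}.
\end{proposition}
\begin{proof}
Consider a generic embedding. By (D1) and Lemma~\ref{lem:sink}, $c$ is the sink of some $b_j$. We drop the index $j$. Dually, $z$ is the sink of $a$. Thus $c\prec a$ and $b\prec z$.

Say that $c$ exceeds $a$ in coordinate $3$. As $c$ is not below $z$, we get $b[3]>c[3]>z[3]$. So $z$ exceeds $b$ in coordinates $1$ and $2$. If $y$ or $y'$ exceeded $b$ in coordinate $3$, it would be above $c$. If a neighbor $x$ of $b$ had $x[3]<a[3]$, it would be below $z$. Hence, in any application of Lemma~\ref{lem:rotor} to $y\,a\,y'$ and a path through $b$, all four labels lie in $\{1,2\}$. The number of crossings is therefore even.

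Suppose a ribbon of this group were flipped. Then its wire at $b$ would lie between the wires of $y$ and $y'$. The path from this wire through $b$ and $c$ to a wire at another $b_l$ would cross $y\,a\,y'$ an odd number of times, by Lemmas~\ref{lem:state} and~\ref{lem:disjoint}. This proves the first part of (J).

For the layout, put $c$ at the origin. One group without flipped ribbons is treated separately. The other $k-1$ groups and the $4-k$ diodes at $c$ get one wedge each. A diode at $c$ is represented by the stub $3e_i$. For a group we use the wedge picture
\begin{gather*}
a=(0,0,0),\qquad b=(1,1,1),\qquad c=(1,1,-2),\\
y=(1+\delta,0,0),\qquad y'=(0,0,1+2\delta),\qquad z=(\delta,1+\delta,1+\delta).
\end{gather*}
The corners of $\Delta(z)$ lie in no other triangle, so small stubs fit there. The union of the triangles is star-shaped about $a$. Starting from $c$, its boundary visits, in this order:
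\[\text{side 1 of }b,\qquad y,\qquad \text{corner 2 of }b,\qquad y',\qquad \text{side 2 of }b.\]
The exit of $b$ for an unflipped ribbon or a spoke starts on the first or last of these pieces. For a flipped ribbon it starts next to corner $2$. So all states of the group can be realized.

For the special group put $b=(\eta,\eta,0)$ with small $\eta$. Its triangle has $c$ on side $3$, and its corner $3$ lies in the gap between $W_1$ and $W_2$. Put $a=(\eta-\theta,\eta-\theta,2\theta-2\eta)$ next to this corner, where $\theta\ll\eta$, and let
\[y=a+\theta(3,0,0),\qquad y'=a+\theta(0,3,0),\qquad z=a+\theta(2,2,\tfrac12).\]
Again the corners of $\Delta(z)$ are free for stubs. Between $W_1$ and $W_2$ the boundary visits side $1$ of $b$, then $y$, then $y'$, then side $2$ of $b$. This is the unflipped order.

The union of all triangles is simply connected. The wedges can be assigned so as to give the required cyclic order of the groups, and $y,y'$ can be exchanged within a group. Draw the exits and replace the stubs by Lemma~\ref{lem:stub}.
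\end{proof}

\subsection{The switch gadget}

Take an edge $a<b$. At $a$ attach three diodes, with heads $y_1,y_2,y_3$ and outlets $Y_1,Y_2,Y_3$. At $b$ attach two diodes, with heads $x_1,x_2$ and outlets $X_1,X_2$. The terminal list is
\[(Y_1,X_1,b,X_2,Y_2,Y_3).\]
The two ribbons end at $(Y_1,X_1)$ and $(X_2,Y_2)$. The entries $b$ and $Y_3$ serve the spokes in the two angles.

\begin{proposition}\label{prop:switch}
The switch gadget satisfies \textup{(S)}.
\end{proposition}
\begin{proof}
Consider a generic embedding. By (D1) and Lemma~\ref{lem:sink}, there are distinct coordinates $i_1,i_2,i_3$ with $y_k[i_k]>b[i_k]$. Dually there are $j_1\ne j_2$ with $x_k[j_k]<a[j_k]$. For some $k\in\{1,2\}$ we have $\{i_k,i_3\}\ne\{j_1,j_2\}$. By Lemma~\ref{lem:rotor}, the paths $y_k\,a\,y_3$ and $x_1\,b\,x_2$ cross an odd number of times. Extending them through the diodes into the wires adds no crossing between them. So $Y_k,Y_3$ alternate with $X_1,X_2$. This is not the case if both ribbons are unflipped.

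For the layout put $a=(0,0,0)$ and $b=(1,1,1)$. Use the stub $2e_k$ for the diode with head $y_k$. Use small stubs in corners $2$ and $3$ of $\Delta(b)$ for the diodes with heads $x_1$ and $x_2$. The union is star-shaped about $a$. Its boundary visits corner $2$, the stub $2e_1$, side $1$ of $b$, corner $3$, the stub $2e_2$, and the stub $2e_3$. By Lemma~\ref{lem:stub} we obtain a layout for $(X_1,Y_1,b,X_2,Y_2,Y_3)$, where just the first ribbon is flipped. The other case is symmetric.
\end{proof}

\subsection{Gadgets with three lower covers}\label{ssec:star}

For class c) we use different gadgets, which need no diodes. A \emph{star} has a center $a\in A$ adjacent to four vertices $b_1,\dots,b_4$ and to some leaves. Its terminal list consists of four consecutive \emph{blocks}. Block $j$ contains $b_j$ twice and one or two leaves, and each leaf is listed once. A block is \emph{closed} if a leaf stands between the two occurrences of $b_j$. Ribbons will lie within blocks.

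\begin{lemma}\label{lem:star}
In the state of a generic embedding, no star has four closed blocks. For every cyclic order with at most three closed blocks, the star has a layout.
\end{lemma}
\begin{proof}
Suppose that each block $j$ encloses a leaf $y_j$. Each $y_j$ exceeds $b_j$ in some coordinate, and for two indices $j\ne l$ we can choose the same coordinate $i$. The wires of $y_j,y_l$ alternate with the two wires of $b_j$. By Lemmas~\ref{lem:state} and~\ref{lem:rotor}, $y_l$ does not exceed $b_j$ in coordinate $i$. Symmetrically, $y_j$ does not exceed $b_l$ there. So $y_j[i]>b_j[i]>y_l[i]>b_l[i]>y_j[i]$, which is absurd.

For the layout put $a$ at the origin, and assign distinct coordinates to the closed blocks in cyclic order. For the block with coordinate $1$, put $b_j=(2,2\eps,2\eps)$. Place its enclosed leaves at $(3,\eps,0)$ and, if there are two, at $(3,0,\eps)$. Treat the other coordinates likewise. Each remaining neighbor of $a$ is a leaf or has two consecutive entries. Those that are to appear between coordinates $1$ and $2$ are placed, in order, at points $(1+\tau,1-\tau,0)$ with distinct $|\tau|<\frac12$. Proceed in the same way in the other two gaps.

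For small $\eps$ these points form an antichain above $a$, and the union of the triangles is star-shaped about $a$. The points $(1+\tau,1-\tau,-2)$ are corners of their triangles and lie in no other triangle. The same is true for the following corners, which come next around the origin as $\tau$ increases:
\[(2,2\eps,-2-2\eps),\quad(3,\eps,-3-\eps),\quad(3,-3-\eps,\eps),\quad(2,-2-2\eps,2\eps).\]
They belong to $b_j$, its enclosed leaves, and $b_j$ again. Start the exits next to these corners.
\end{proof}

In the following blocks, an underlined pair serves a ribbon and every other entry serves a spoke. At a junction, a group of two edges gets the block $(\underline{y,b},\underline{b,y'})$, and a group of one edge gets $(\underline{y,b},b)$. Such a block is closed exactly if one of its ribbons is flipped. Fill up to four blocks with blocks $(b,y,b)$, which are always closed. Lemma~\ref{lem:star} gives (J).

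At a switch use four blocks of the types
\[(\underline{b,y},b),\quad(b,y,b),\quad(\underline{b,y},b),\quad(b,y,b).\]
A block with a ribbon is now closed exactly if the ribbon is not flipped. Lemma~\ref{lem:star} gives (S).

\subsection{Putting the pieces together}

Choose the common length of the wires of $G_\Phi$ to be at least $g$ and at least the bound of Lemma~\ref{lem:wire}(ii). Then $G_\Phi$ can be built in polynomial time.

Suppose that $\Gamma$ has a good orientation. For each edge, flip the ribbon at its tail. By (J) and (S), all gadgets have layouts in this state. So $G_\Phi$ has dimension at most $3$ by Lemma~\ref{lem:wire}.

Conversely, take a generic embedding of $G_\Phi$ and its state. By (S) we can orient every edge so that the ribbon at its tail is flipped. An edge whose ribbon at $v$ is not flipped then points to $v$. By (J) the orientation is good.

It remains to identify the classes. With the gadgets of Propositions~\ref{prop:junction} and~\ref{prop:switch}, all degrees are at most $4$. Use the diode of Proposition~\ref{prop:planardiode}. Then each gadget has a plane drawing with its terminals on the outer face in the listed order, so $G_\Phi$ is planar. Use instead the diode of Proposition~\ref{prop:girthdiode}. Then every cycle lies in a diode or contains a wire, so the girth is at least $g$. With the stars of Subsection~\ref{ssec:star}, every cycle contains a wire, all degrees in $B$ are at most $3$, and all degrees in $A$ are at most $9$.

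Three linear extensions certify membership in NP. We have proved:

\begin{theorem}\label{thm:main}
For every fixed $g$, deciding whether an order of height $2$ has dimension at most $3$ is NP-complete for each of the following classes:
\begin{itemize}
\item[a)] planar graphs of maximum degree at most $4$;
\item[b)] graphs of maximum degree at most $4$ and girth at least $g$;
\item[c)] graphs of girth at least $g$ in which every maximal element covers at most $3$ elements and every minimal element is covered by at most $9$.
\end{itemize}
In particular, it is NP-hard to compute the dimension of an order with a planar diagram.
\end{theorem}

\section{Planar Graphs of Dimension Three}\label{sec:planar}

The graph of the cube is the standard example $S_4$ and has dimension $4$. For maximum degree $3$ it is the only planar obstruction.

\begin{theorem}\label{thm:cubic}
A planar bipartite graph of maximum degree at most $3$ has dimension at most $3$ if and only if none of its components is the cube.
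\end{theorem}

We use Schnyder's face-counting coordinates~\cite{S}; see also~\cite[Chapter~2]{F}. For a plane triangulation with outer vertices $v_1,v_2,v_3$, they give distinct points of $\RR^3$ with a common coordinate sum $N>0$ and the following properties. The vertex $v_i$ is mapped to $Ne_i$, and inner vertices have positive coordinates. For every inner face and every vertex $u$ not on it, there is a coordinate in which $u$ exceeds all three vertices of the face.

\begin{lemma}\label{lem:facial}
Let $G$ be a connected plane bipartite graph of maximum degree at most $3$ that is not the cube. Suppose that $G$ contains no $K_{2,3}$ and that every $4$-cycle bounds a face. Then $G$ has an embedding. If $b\in B$ has exactly two neighbors $a,a'$ and lies on no $4$-cycle, we can arrange that all other vertices exceed $a$ and $a'$ in coordinate $3$.
\end{lemma}
\begin{proof}
We may assume that $G$ has an edge. Add leaves until every vertex of $B$ has degree $3$. A vertex of degree $2$ lies on at most one $4$-cycle, so this can be done while every $4$-cycle still bounds a face. Replace each vertex of $B$ by a triangle through its neighbors. Parallel edges come from $4$-cycles and bound empty digons, and we identify them. This gives a simple plane graph $T$ on $A$ in which the vertices of $B$ are faces with distinct vertex sets.

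If these are all the faces, then $T$ is a triangulation with at most three faces at each vertex. Then $T=K_4$ and $G$ is the cube. So there is another face. Put a new vertex into it and join it to the two ends $v_1,v_2$ of a boundary edge. In the special case we can take $aa'$ as this edge. Make the new triangle the outer face, and add edges to obtain a triangulation.

Map $A$ by Schnyder's coordinates, and map each vertex of $B$ to the coordinatewise maximum of its three neighbors. The relations between $A$ and $B$ are correct. The set $A$ is an antichain because the coordinate sums agree, and $B$ is an antichain because no neighborhood contains another. The only vertices of $G$ with third coordinate $0$ are among $v_1,v_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
A disjoint union of orders of dimension at most $3$ has dimension at most $3$. So let $G$ be connected and not the cube. We use induction on its size.

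If $G$ contains $K_{2,3}$, then two vertices $u,u'$ have the same neighbors. Embed $G-u'$ generically and put $u'=u+(\eps,-\eps,0)$. From now on $G$ contains no $K_{2,3}$. Call a $4$-cycle $C=aba'b'$ \emph{crossed} if $G-C$ has two components, one attached to $a$ and $a'$ and the other to $b$ and $b'$.

\medskip\noindent\textbf{Claim.} If no $4$-cycle is crossed, then $G$ has a plane drawing in which every $4$-cycle bounds a face.

\smallskip
Choose a drawing with as many facial $4$-cycles as possible, and suppose that $C$ is not facial. At most four edges leave $C$, and $C$ is not crossed. So on one of its sides there is either a single component of $G-C$, attached to two adjacent vertices only, or there are only components attached to one vertex each. Reflect these to the other side, along the edge or at the vertex of attachment. Every face that changes has a bridge or two consecutive edges of $C$ on its boundary. As there is no $K_{2,3}$, it was not bounded by a $4$-cycle. Now $C$ is facial too, a contradiction. \hfill$\triangle$

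\medskip
By the claim and Lemma~\ref{lem:facial}, we may assume that there is a crossed cycle. Choose a crossed cycle $C=aba'b'$ and a component $U$ of $G-C$ with $|U|$ minimum. By duality, $U$ is attached to $a,a'\in A$. Let $U'$ be the other component, and put
\[G_1=G[U'\cup\{a,b,b'\}],\qquad G_2=G[U\cup\{a,a',b\}].\]
A crossed cycle $C'$ of $G_2$ would lie in $U$, since $a,b,a'$ have degree $2$ in $G_2$. It would also be crossed in $G$, and the component of $G_2-C'$ that avoids the path $aba'$ would contradict the choice of $U$. Moreover $b$ lies on no $4$-cycle of $G_2$. By the claim and Lemma~\ref{lem:facial}, after permuting coordinates, $G_2$ has an embedding $\psi$ in which all other vertices exceed $a,a'$ in coordinate $2$.

Take a generic embedding of $G_1$ by induction. We may assume that $b'$ exceeds $b$ exactly in coordinates $1$ and $2$. The neighbor $x$ of $b'$ in $U'$ is not below $b$, so it exceeds $b$ in one of these coordinates, say in coordinate $1$. For small $\eps$ put
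\[
p=(b[1]-\eps,\ b'[2]+\eps,\ b'[3]-\eps),\qquad q=(b[1]-\eps,\ b[2]-\eps,\ b'[3]-\eps).
\]
Both points lie above $a$, so only $b$ and $b'$ can lie above them. Both $b$ and $b'$ lie strictly above $q$, and neither lies above $p$. A vertex below $p$ or $q$ is at most $b'$, so it is one of $a,x,b'$. Coordinate $1$ excludes $x$ and $b'$. Thus, in $G_1-a$, the point $q$ is comparable exactly to $b$ and $b'$, and $p$ is comparable to nothing.

Remove $a$. For small $\eta$, place each $u\in\{a,a'\}$ at $q+\eta\psi(u)$ and each $u\in U$ at $p+\eta\psi(u)$. Compared with $\psi$, the vertices $a,a'$ have only been lowered in the coordinate in which they were lowest. So the order on $U\cup\{a,a'\}$ is unchanged, and we have an embedding of $G$.
\end{proof}

Classes a) and b) of Theorem~\ref{thm:main} cannot be combined. This follows from the theorem of Brightwell and Trotter~\cite{BT} that the vertices and bounded faces of a $3$-connected plane graph, ordered by incidence, have dimension at most $3$.

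\begin{proposition}\label{prop:girth}
A planar bipartite graph without $4$-cycles has dimension at most $3$.
\end{proposition}
\begin{proof}
Assume that the graph is connected and has an edge. Add leaves so that all degrees in $B$ are at least $3$. Replace each vertex of $B$ by a cycle through its neighbors. We get a simple plane graph in which the vertices of $B$ are faces, and two of these faces share at most one vertex. In every other face, insert one spoke per angle and join the new ends into a ring. Now all faces are bounded by cycles, and two faces meet in at most one vertex or one edge. So the graph is $3$-connected. Take the inside of a ring as the outer face and apply~\cite{BT}.
\end{proof}

\section{Open questions}\label{sec:open}

For planar graphs, Theorems~\ref{thm:main} and~\ref{thm:cubic} determine the complexity of 3DH2 for every bound on the maximum degree. For general graphs one value is missing, and the following question from~\cite{FMP} remains open.
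\begin{itemize}
\item What is the complexity of 3DH2 for non-planar graphs of maximum degree $3$?
\end{itemize}
Our gadgets do not seem to help here, since Lemmas~\ref{lem:sink} and~\ref{lem:star} give an obstruction only at vertices of degree at least $4$. There is a similar gap for planar supports of hypergraphs. Their recognition is NP-complete for linear $3$-uniform hypergraphs, while the case equivalent to recognizing string graphs of maximum degree $3$ is open~\cite{PS}; see also~\cite{CEF}.

Two further questions arise from Theorem~\ref{thm:main}.
\begin{itemize}
\item Is 3DH2 hard for planar graphs in which all maximal elements have degree at most $3$?
\item For fixed $t\ge4$, is it NP-complete to decide whether a planar order of arbitrary height has dimension at most $t$?
\end{itemize}

\end{document}
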